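\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thmintro}{Theorem}
\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gen}{{\mathrm{gen}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\begin{document}

\title[Generic cohomology over perfect rings]{Generic cohomology and congruence subgroups over perfect rings}
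\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison theorem of Cline--Parshall--Scott--van der Kallen type over complete perfect local rings of any dimension, with infinite algebraic residue field. The continuous cohomology of a split reductive group over such a ring is its generic cohomology, with no condition on the type, the rank, the prime, the degree or the representation. We deduce this from an unstable rigidity theorem at the characteristic: in each positive degree, a fixed power of the Frobenius annihilates the mod $p$ homology of the congruence groups of all semiperfect nil algebras over an infinite algebraic field. The proof applies Lannes' functor $T$ to hyperalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over $\Fp$, and let $V$ be a finite-dimensional rational representation of $G$. We write $V^{(r)}$ for the pullback of $V$ along the $r$-th power of the Frobenius morphism. The \emph{generic cohomology} $\rmH^*_\gen(G;V)$ is the colimit of the rational cohomology groups
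\[\cdots\to \rmH^*(G;V^{(r)})\to \rmH^*(G;V^{(r+1)})\to\cdots\;.\]
It was introduced by Cline, Parshall, Scott and van der Kallen \cite{CPSvdK}, who proved the following result.

\begin{thmnn}
For all $i$, and all $q$ large with respect to $i$ and $V$, there is an isomorphism
\[\rmH^i_\gen(G;V)\otimes\Fq\simeq \rmH^i(G(\Fq);V\otimes\Fq)\;.\]
\end{thmnn}

The comparison map exists over every perfect ring, and one would like to know what happens in the presence of transcendental elements. Djament and Touz\'e \cite{DT} used functor homology to prove a comparison theorem over infinite perfect fields. It applies to classical groups whose rank is large with respect to the cohomological degree and to the degree of the representation. They raise the question of small ranks, where functor homology and $K$-theory no longer apply.

Our first result is a comparison theorem in all ranks and all degrees, for continuous cohomology over complete perfect rings. Throughout the article, $k$ is an infinite algebraic extension of $\Fp$, and $F$ denotes the Frobenius. If $J$ is an ideal of a perfect ring $A$, we let
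\[J_n:=F^n(J)\;.\]
These ideals define a topology on $A$, which is the $J$-adic topology when $J$ is finitely generated. We denote by $\rmH^*_c$ the cohomology of uniformly continuous cochains.

\begin{thmintro}\label{thm-comp}
Let $J$ be an ideal of a perfect $k$-algebra $A$, such that $A=\lim A/J_n$ and $A/\sqrt J=k$. For all $G$ and $V$ there is a graded isomorphism
\[\rmH^*_\gen(G;V)\otimes A\simeq \rmH^*_c(G(A);V\otimes A)\;.\]
\end{thmintro}

The theorem applies to the completed perfection of every noetherian local $k$-algebra with residue field $k$, such as $k[[x_1,\dots,x_m]]$ or any of its nonzero quotients. It also applies to the ring of integers of every perfectoid field of characteristic $p$ with residue field $k$.

The difficulty lies in the congruence subgroups. If $I$ is a commutative $\Fp$-algebra without unit which is \emph{nil} (all its elements are nilpotent), we let
\[G(I):=\ker\big(G(\Fp\oplus I)\to G(\Fp)\big)\;.\]
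This is a union of finite $p$-groups. We call $I$ \emph{semiperfect} if $F:I\to I$ is surjective. Our second result concerns the homology of the abstract group $G(I)$.

\begin{thmintro}\label{thm-nil}
For all $G$ and all $d$ there is an integer $c$ such that, for every semiperfect nil $k$-algebra $I$, the map
\[(F^c)_*:\rmH_i(G(I);\Fp)\to \rmH_i(G(I);\Fp)\]
is zero for $0<i\le d$.
\end{thmintro}

The homology itself need not vanish: for the multiplicative group, $\rmH_2(G(I);\Fp)$ surjects onto the $p$-torsion of $1+I$. The statement is false for the additive group, since its first homology group is $I$.

\subsection*{Rigidity at the characteristic}
For a prime $\ell\ne p$, the mod $\ell$ homology of $G(R)$ does not change when an $\Fp$-algebra $R$ is divided by a nil ideal, because $p$-groups are acyclic modulo $\ell$. This fails modulo $p$. The next theorem shows that it holds again for the tower of all thickenings inside a perfect ring. We write $\rmH_i^\gen(G;V)$ for the dual of $\rmH^i_\gen(G;V^*)$.

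\begin{thmintro}\label{thm-rig}
Let $J$ be any ideal of any perfect $k$-algebra $A$, and let $I=\sqrt J$. For all $i$ there are isomorphisms of pro-vector spaces:
\begin{enumerate}
\item $\{\rmH_i(G(A/J_n);\Fp)\}_n\simeq \rmH_i(G(A/I);\Fp)$,
\item $\{\rmH_i(G(I/J_n);V\otimes I/J_n)\}_n\simeq \{\rmH_i^\gen(G;V)\otimes I/J_n\}_n$.
\end{enumerate}
\end{thmintro}

Here $A/I$ is an arbitrary perfect $k$-algebra, for instance an algebraically closed field of any transcendence degree. The second assertion says that the generic cohomology is already carried by the congruence subgroup.

\subsection*{Outline of the proofs}
We first replace $G(I)$ by its hyperalgebra, which is defined for every commutative algebra $I$. When $I$ is the ideal generated by some of the variables of a polynomial ring, the bar complex of this hyperalgebra is a complex of unstable modules over the Steenrod algebra. Lannes' functor turns it into the bar complex attached to a finite product of copies of $G$, and only forgets classes killed by a power of the Frobenius. This gives a vanishing result in each fixed weight (section \ref{sec-hyper}).

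The number of $p$-th roots needed to kill a class may depend on its weight, whereas a cycle of a finite group involves infinitely many weights. In section \ref{sec-uniform} we obtain a uniform result by cutting the hyperalgebra at a Frobenius kernel adapted to the weight. We pass to finite groups in section \ref{sec-finite} and to arbitrary perfect rings in section \ref{sec-rigidity}. The comparison with generic cohomology is made in section \ref{sec-comp}.

\subsection*{Relations with other results and open questions}

\subsubsection*{Stable results}
Kratzer \cite{Kr} and Hiller \cite{Hi} proved that the positive $K$-groups of perfect rings are uniquely $p$-divisible; see \cite{AMM} for perfectoid rings. Clausen, Mathew and Morrow \cite{CMM} express the relative $p$-adic $K$-theory of henselian pairs by topological cyclic homology. Theorems \ref{thm-nil} and \ref{thm-rig} are unstable relatives of these results. Their proofs use neither $\lambda$-operations nor trace methods, which are not available in fixed rank. The closest unstable computations that I know of are those of \cite{FGT}, for truncated current algebras in one variable and in characteristic zero.

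\subsubsection*{Origin of the methods}
The description of unstable modules modulo nilpotent ones is due to Henn, Lannes and Schwartz \cite{La,LS,HLS}. The argument on base $p$ digits in section \ref{sec-finite} adapts those of \cite{Qu} and \cite{CPSvdK} to graded unipotent groups. The reduction to a free case by simplicial resolutions follows the strategy of \cite{DT}.

\subsubsection*{What is not proved}
The question of \cite{DT} concerns the abstract group $G(K)$ of a perfect field $K$, and this article does not settle it when $K$ is transcendental. Already for trivial coefficients, it is an analogue at the characteristic of the conjecture of Friedlander and Milnor \cite{Mi}; see \cite{GKRW} for results in a range. Theorem \ref{thm-comp} answers the continuous version of the question. I also do not know whether theorems \ref{thm-nil} and \ref{thm-rig} hold for algebras over $\Fp$. The field $k$ enters their proofs only through section \ref{sec-finite}.

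\section{Recollections of rational cohomology}

Tensor products are taken over $\Fp$. An \emph{algebra} is a commutative $\Fp$-algebra, possibly without unit, and the perfect rings denoted by $A$ have a unit. The letters $V$, $V'$ denote finite-dimensional rational $G$-modules, and $V_G$ is the largest trivial quotient of $V$.

\subsection{Generic cohomology}
We use the theorem of the introduction in the following form \cite[Thm 6.6]{CPSvdK}. The reductive case follows from the semisimple one by taking invariants under the torus $G/[G,G]$; see also \cite[Section 5.2]{CW}.

\begin{thm}\label{thm-CPS}
The spaces $\rmH^i(G;V^{(r)})$ are finite-dimensional, and the maps between them are bijective for $r\gg0$. For $q\gg0$, restriction to $G(\Fq)$ followed by pullback along $F^{-r}$ gives an isomorphism $\rmH^i_\gen(G;V)\otimes\Fq\simeq\rmH^i(G(\Fq);V\otimes\Fq)$.
\end{thm}

Since $\rmH^i(G;\Fp)=0$ for $i>0$, the group $G(k)$ has no mod $p$ homology in positive degrees.

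\begin{defi}
A morphism $\phi:V'\to V$ is \emph{$d$-null} if the induced maps $\rmH^i(G;V^{*(e)})\to \rmH^i(G;V'^{*(e)})$ are zero for $0<i\le d$ and all $e\ge0$.
\end{defi}

\begin{lm}\label{lm-null}
For all $V$, $d$ and $m\ge1$, there are an integer $r$ and a surjection $V'\to V^{(r)}$ which is a composite of $m$ morphisms that are $d$-null.
\end{lm}
\begin{proof}
Choose $r$ such that $\rmH^i(G;V^{*(r)})\to\rmH^i(G;V^{*(r+e)})$ is bijective for $i\le d$ and all $e$. Embed $V^{*(r)}$ in an injective module. Its cohomology in degrees $0<i\le d$ is finite-dimensional, so it dies in a finite-dimensional submodule $V'^*$. The dual surjection $V'\to V^{(r)}$ is $d$-null. Twists of $d$-null morphisms are $d$-null, so the construction can be iterated.
\end{proof}

\subsection{Frobenius kernels}
Let $G_{(a)}$ be the kernel of $F^a:G\to G$. The homology $\rmH_i(G_{(a)};V)$ of its group algebra is finite-dimensional and dual to $\rmH^i(G_{(a)};V^*)$. Restriction gives an isomorphism \cite[II.4.12]{Ja}:
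\[\rmH^i(G;V)\simeq\lim_a\rmH^i(G_{(a)};V)\;.\]
By duality we obtain the next lemma.

\begin{lm}\label{lm-limit}
We have $\rmH_0(G_{(a)};V)=V_G$ for $a\gg0$. If $\phi:V'\to V$ is $d$-null and $a,e\ge0$, then $\rmH_i(G_{(a)};V'^{(e)})\to\rmH_i(G_{(a')};V^{(e)})$ is zero for $0<i\le d$ and $a'\gg0$.
\end{lm}

For trivial coefficients we need a bound which is uniform in $a$.

\begin{lm}\label{lm-kernels}
For all $d$ there is an integer $c_0$ such that $\rmH_i(G_{(a)};\Fp)\to\rmH_i(G_{(a+c_0)};\Fp)$ is zero for $0<i\le d$ and all $a\ge0$.
\end{lm}
\begin{proof}
Let $B=T\ltimes N$ be a Borel subgroup. Shapiro's lemma and Kempf's theorem \cite[I.4.6, II.4.7]{Ja} give
\[\rmH^*(G_{(a)};\Fp)=\rmH^*(G;\OO(G/G_{(a)}))=\rmH^*(B;\OO(G/G_{(a)}))\;.\]
Restriction from $G_{(a+c)}$ to $G_{(a)}$ corresponds to the inclusion $\OO(G/G_{(a+c)})\subset\OO(G/G_{(a)})$. It is thus the abutment of a morphism between the spectral sequences
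\[E_2^{s,t}=\rmH^s\big(B/B_{(a)};\rmH^t(B_{(a)};\Fp)\otimes\OO(G/G_{(a)})\big)\Rightarrow\rmH^{s+t}(G_{(a)};\Fp)\]
for $a+c$ and for $a$. Since $B/B_{(a)}$ is a Borel subgroup of $G/G_{(a)}$, Kempf's theorem shows that $E_2^{s,0}=0$ for $s>0$.

Let $0<t\le d$. Every weight $\mu$ of $\rmH^t(B_{(a)};\Fp)\subset\rmH^t(N_{(a)};\Fp)$ is a nonempty sum of at most $t$ terms $p^j\alpha$, where $j\le a$ and the roots $\alpha$ all have the same sign. (Filter the distribution algebra of $N_{(a)}$ by the order, as in the proof of lemma \ref{lm-weights} below.) Hence $0<|\langle\mu,2\rho^\vee\rangle|\le 2dhp^a$, where $h$ bounds the heights of the roots and $2\rho^\vee$ is the sum of the positive coroots. On the other hand, the weights of $\rmH^t(B_{(a+c)};\Fp)$ are divisible by $p^{a+c}$. So if $p^c>2dh$, the morphism of spectral sequences is zero on the rows $0<t\le d$. It then raises the filtration of the abutment in degrees $0<i\le d$, and we may take $c_0=dc$.
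\end{proof}

\subsection{Spectral sequences and towers}
The homological form of the last argument will be used several times.

\begin{lm}\label{lm-ss}
Let $E(0)\to\dots\to E(m)$ be morphisms of first quadrant homological spectral sequences, with abutments $H(0)\to\dots\to H(m)$. Assume that each morphism is zero on the rows $E^2_{*,t}$ for $0<t\le m$. Let $z\in H_i(0)$ have zero image in $E^2_{i,0}(0)$. Then the image of $z$ in $H_i(m)$ is zero if $m\ge i$, and it comes from $E^2_{0,i}(m)$ if $m=i-1$.
\end{lm}
\begin{proof}
The class $z$ has filtration at most $i-1$. Suppose that $t<m$ and that its image in $H_i(t)$ has filtration at most $i-1-t$. The leading term of this image lies in row $t+1$, so the next morphism lowers the filtration by one.
\end{proof}

A tower $(M_n)_{n\ge0}$ of modules is \emph{pro-zero} if for all $n$ the map $M_m\to M_n$ is zero for $m\gg0$. We view towers in the abelian category of pro-modules. A morphism of towers becomes an isomorphism there if and only if its kernel and cokernel are pro-zero.

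\section{Homology of hyperalgebras over perfect algebras}\label{sec-hyper}

\subsection{The hyperalgebra of a congruence group}\label{subsec-hyper}
Let $\g$ be the Lie algebra of $G$. We fix formal coordinates at the identity. The group law is then a power series $\Phi$, with homogeneous components $\Phi_j:\Gamma^j(\g\oplus\g)\to\g$ for $j\ge1$, where $\Gamma^j(W)=(W^{\otimes j})^{\mathfrak{S}_j}$. If $I$ is nil, $G(I)$ is the set $\g\otimes I$ with the law $\Phi$. If $I$ is a nil ideal of a ring $R$, the smoothness of $G$ gives an exact sequence
\begin{equation}\label{eq-ext}
1\to G(I)\to G(R)\to G(R/I)\to1\;.
\end{equation}

For every algebra $I$, let $D(I)$ be the hyperalgebra (the algebra of distributions) of the formal group $R\mapsto G(I\otimes\mathrm{Nil}(R))$. We need its explicit description. As a coalgebra,
\[D(I)=\Gamma^*(\g\otimes I)\;.\]
The product of $I$ yields maps $\Gamma^j(W\otimes I)\to\Gamma^j(W)\otimes I$ for $j\ge1$ and all vector spaces $W$. Composing with $\Phi_j$, we get maps $\mu_j:\Gamma^j((\g\oplus\g)\otimes I)\to\g\otimes I$. Identify $D(I)\otimes D(I)$ with $\Gamma^*((\g\oplus\g)\otimes I)$. The component of the product of $D(I)$ from $\Gamma^j$ to $\Gamma^t(\g\otimes I)\subset(\g\otimes I)^{\otimes t}$ is
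\begin{equation}\label{eq-product}
\sum_{\substack{j_1+\dots+j_t=j\\ j_1,\dots,j_t\ge1}}(\mu_{j_1}\otimes\dots\otimes\mu_{j_t})\circ\Delta_{j_1,\dots,j_t}\;,
\end{equation}
where $\Delta_{j_1,\dots,j_t}$ is the inclusion $\Gamma^j\subset\Gamma^{j_1}\otimes\dots\otimes\Gamma^{j_t}$. The algebra $D(I)$ acts on $V\otimes I$ through the maps
\[\Gamma^j(\g\otimes I)\otimes V\otimes I\to\Gamma^j(\g)\otimes V\otimes I\to V\otimes I\]
given by the product of $I$ and by the action of $D(\Fp)=\mathrm{Dist}(G)$ on $V$.

For $a\ge0$, let $D_a(I)\subset D(I)$ be the hyperalgebra of the $a$-th Frobenius kernel. It is spanned by the divided power monomials, in a basis of $\g\otimes I$, whose exponents are less than $p^a$. Equivalently, it is the sum of the images of the shuffle products $\Gamma^{j_1}\otimes\dots\otimes\Gamma^{j_t}\to\Gamma^*$ with $j_1,\dots,j_t<p^a$. We let $D_\infty(I)=D(I)$ and
\[\rmH_i(I,a;M):=\Tor_i^{D_a(I)}(\Fp,M)\;,\qquad \rmH_i(I,a):=\rmH_i(I,a;\Fp)\;.\]
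These constructions commute with filtered colimits. The algebra $D_a(\Fp)$ is the group algebra of $G_{(a)}$, and $D_a(I\times I')=D_a(I)\otimes D_a(I')$.

\subsubsection{Twists}
The Frobenius of the test ring $R$ induces an endomorphism of $D(I)$. We write $M^{[b]}$ for the pullback of a module $M$ along its $b$-th power. The Frobenius of $I\otimes R$ is the product of those of $I$ and $R$, so
\begin{equation}\label{eq-twist}
1\otimes F^e:(V\otimes I)^{[e]}\to V^{(e)}\otimes I
\end{equation}
is $D(I)$-linear. It is an isomorphism when $I$ is perfect.

\subsubsection{The finite-dimensional case}
If $S$ is a finite-dimensional nil algebra, then $U_S:R\mapsto G(S\otimes R)$ is a unipotent algebraic group with underlying variety $\g\otimes S$. Its distribution algebra is $D(S)$, and $V\otimes S$ is a rational $U_S$-module. For finite $j\le a\le\infty$, the $j$-th Frobenius kernel gives a Lyndon--Hochschild--Serre spectral sequence
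\begin{equation}\label{eq-LHS}
E^2_{s,t}=\rmH_s\big(S,a-j;\rmH_t(S,j;M)\big)\Rightarrow\rmH_{s+t}(S,a;M)\;.
\end{equation}
We call it the spectral sequence of $(S,j,a)$. It is natural with respect to $S$ and $M$, and with respect to increasing $j$ and $a$. Note that $D_j(S)$ acts trivially on $M^{[b]}$ when $j\le b$.

\subsection{Free perfect algebras and weights}
Let $X$ and $Y$ be two sets of variables. We consider the perfect algebra $L$ and the nil algebras $L_n$, for $n\ge0$, given by
\[L=(X^{1/p^\infty})\subset\Fp[X^{1/p^\infty},Y^{1/p^\infty}]\;,\qquad L_n=L/(x^{p^n},\,x\in X)\;,\]
where the parentheses denote ideals of $\Fp[X^{1/p^\infty},Y^{1/p^\infty}]$. The \emph{weight} of a monomial is the family $w=(w_x)_{x\in X}$ of its exponents in the variables of $X$. We let $|w|=\max_x w_x$. The weights of $L$ are nonzero, and $L_n$ is obtained from $L$ by discarding the weights with $|w|\ge p^n$.

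\begin{defi}
A \emph{piece} of $L_n$ is a finite-dimensional graded subalgebra. A \emph{successor} in $L_n$ of a piece $S$ of $L_{n+c}$ is a piece of $L_n$ containing the image of $S$.
\end{defi}

The algebra $L_n$ is the filtered union of its pieces. The hyperalgebras of these algebras are graded by weights, and so is their homology, provided that the weights of $M^{[b]}$ are taken to be $p^b$ times those of $M$. All the exponents are nonnegative, so:
\begin{equation}\label{eq-trunc}
\begin{minipage}{0.85\textwidth}
in the weights $w$ with $|w|<p^n$, the bar complexes of $D_a(L)$ and $D_a(L_n)$ coincide, both for trivial coefficients and for the coefficients $(V\otimes L)^{[e]}$ and $(V\otimes L_n)^{[e]}$.
\end{minipage}
\end{equation}

\begin{lm}\label{lm-weights}
Let $S$ be a piece of $L_n$ and let $M$ be a finite-dimensional graded $D(S)$-module. Every weight of $\rmH_i(S,a;M)$ is the sum of a weight of $M$ and of at most $i$ terms $p^j\omega$, where $0\le j\le a$ and $\omega$ is a weight of $S$. In particular, for $i>0$ and $a<\infty$:
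\begin{enumerate}
\item the weights of $\rmH_i(S,a)$ satisfy $|w|<ip^{a+n}$;
\item if $e\le a$, the weights of $\rmH_i(S,a;(V\otimes S)^{[e]})$ satisfy $|w|<(i+1)p^{a+n}$.
\end{enumerate}
\end{lm}
\begin{proof}
The module $M$ has a graded filtration with trivial quotients, so we may assume that $M=\Fp$. Filter $D_a(S)$ by the subspaces $\Gamma^{\le t}$. By \eqref{eq-product}, the associated graded algebra has the shuffle product. It is a tensor product of algebras $\Fp[u]/u^p$, where $u$ has weight $p^j\omega$ with $j<a$. The homology of such an algebra is the tensor product of an exterior algebra on a class of degree $1$ and weight $p^j\omega$, and of a divided power algebra on a class of degree $2$ and weight $p^{j+1}\omega$. The spectral sequence of the filtration gives the result.
\end{proof}

\subsection{Recollections of Lannes' functor}
Let $\mathcal U$ be the category of unstable modules over the mod $p$ Steenrod algebra. If $u$ has degree $2m$, we let $P_0u=P^mu$ for odd $p$ and $P_0u=Sq^{2m}u$ for $p=2$. For an elementary abelian $p$-group $W$, let $\tau_W(M)$ be the degree zero part of Lannes' functor $T_W(M)$. We use the following results of Lannes \cite{La} and Lannes--Schwartz \cite{LS}; see also \cite{HLS} and \cite[Chapters 3 and 5]{Sch}.

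\begin{thm}\label{thm-Lannes}
\begin{enumerate}
\item The functor $\tau_W$, from $\mathcal U$ to vector spaces, is exact, symmetric monoidal, and preserves direct sums.
\item If $\mathbb T$ is a compact torus, $\tau_W(\rmH^*(B\mathbb T;\Fp))$ is the algebra of functions from the finite set $\Hom(W,\mathbb T)$ to $\Fp$.
\item If $\tau_W(M)=0$ for all $W$, every element of even degree of $M$ is killed by an iterate of $P_0$.
\end{enumerate}
\end{thm}

\subsection{A first vanishing result}

\begin{pr}\label{pr-Lannes}
Fix $d$, let $c_0$ be as in lemma \ref{lm-kernels}, and let $a$, $a'$ be integers with $a\ge0$ and $a'\ge a+c_0$.
\begin{enumerate}
\item The map $\rmH_i(L,a)\to\rmH_i(L,a')$ is zero for $0<i\le d$.
\item Assume that $\phi:V'\to V$ induces zero maps $\rmH_i(G_{(a)};V')\to\rmH_i(G_{(a')};V)$ for $0<i\le d$. Then $\rmH_i(L,a;V'\otimes L)\to\rmH_i(L,a';V\otimes L)$ is zero for $0<i\le d$.
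\item If $\rmH_0(G_{(a)};V)=V_G$, the surjection $\rmH_0(L,a;V\otimes L)\to V_G\otimes L$ is bijective.
\end{enumerate}
\end{pr}
\begin{proof}
The three maps are defined for every algebra $I$ in place of $L$. Let $M(I)$ be the image of the first or second map, or the kernel of the third. We must show that $M(L)=0$.

If $E$ is a finite set, then $M(\Fp^E)=0$. Indeed, the K\"unneth formula gives
\begin{align*}
\rmH_*(\Fp^E,a)&=\rmH_*(G_{(a)};\Fp)^{\otimes E}\;,\\
\rmH_*(\Fp^E,a;V\otimes\Fp^E)&=\bigoplus_{e\in E}\rmH_*(G_{(a)};V)\otimes\rmH_*(G_{(a)};\Fp)^{\otimes E\setminus\{e\}}\;.
\end{align*}
This settles the third case. In the other two, a tensor of degree $0<i\le d$ has a factor of degree between $1$ and $d$, and this factor is sent to zero.

By passing to a filtered colimit, we may assume that $X$ and $Y$ are finite. Place the variables in degree $2$, so that $\Fp[X,Y]$ is the cohomology of the classifying space of a torus. The ideal $L^0=(X)\subset\Fp[X,Y]$ is an algebra in $\mathcal U$, concentrated in even degrees. By theorem \ref{thm-Lannes}, $\tau_W(L^0)$ is an ideal of a finite product of copies of $\Fp$. So it is isomorphic to some $\Fp^E$.

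In section \ref{subsec-hyper}, we built $D_a(I)$, its product and its action on $V\otimes I$ from the product of $I$ and from fixed linear maps. We used only direct sums, tensor products, permutations of factors, kernels and images. The same is therefore true of the bar complexes, and of $M(I)$. Hence $M(L^0)$ is an unstable module, and
\[\tau_W(M(L^0))\simeq M(\tau_W(L^0))=0\]
for all $W$. Thus $P_0$ is locally nilpotent on $M(L^0)$.

Now $M(L^0)$ is a subquotient of a direct sum of tensor powers $(L^0)^{\otimes j}$. On such a tensor power, $P_0=F^{\otimes j}$ by the Cartan formula and instability. So $P_0$ is the endomorphism $M(F)$ of $M(L^0)$. Since $L$ is the colimit of $L^0$ along $F$, we obtain $M(L)=0$.
\end{proof}

\section{Uniform vanishing for truncated algebras}\label{sec-uniform}

From now on, the constants denoted by $c$ do not depend on $X$, $Y$, $n$ or on the piece $S$. The point of this section is that one successor of $S$ works for all weights at once.

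\subsection{Trivial coefficients}

\begin{pr}\label{pr-uniform}
For all $d$ there is a constant $c$ such that every piece $S$ of $L_{n+c}$ has a successor $S'$ in $L_n$ for which
\[\rmH_i(S,a)\to\rmH_i(S',a+c)\]
is zero for $0<i\le d$ and all $0\le a\le\infty$.
\end{pr}
\begin{proof}
The case $a=\infty$ follows from the others by taking a colimit. The conclusion is preserved when $c$ or $S'$ is enlarged. We argue by induction on $d$, so it suffices to treat $i=d$. Let $c_1$ be a constant for $d-1$ (with $c_1=0$ if $d=1$), let $e=(d-1)c_1$, and let $c_0$ be as in lemma \ref{lm-kernels}. We choose $c$ such that
\[c\ge c_0+e\qquad\text{and}\qquad p^{c-1}\ge dp^e\;.\]

We first construct $S'$. Only finitely many weights with $|w|<p^{n+c}$ occur in the bar complex of $D(S)$. In these weights the homology is finite-dimensional, and $D_a(S)$ agrees with $D(S)$ for $a$ at least equal to some $a_0$. By \eqref{eq-trunc} and proposition \ref{pr-Lannes}(1), the map $\rmH_d(S,a)\to\rmH_d(L_{n+c},a+c_0)$ is zero in these weights. Considering the finitely many $a\le a_0$, we find a piece $S_0\supset S$ of $L_{n+c}$ such that
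\begin{equation}\label{eq-low}
\rmH_d(S,a)\to\rmH_d(S_0,a+c_0)\text{ is zero in the weights $|w|<p^{n+c}$, for all $a$.}
\end{equation}
For $0\le t<d-1$, the induction hypothesis provides a successor $S_{t+1}$ of $S_t$ in $L_{n+c-(t+1)c_1}$, such that $\rmH_i(S_t,a)\to\rmH_i(S_{t+1},a+c_1)$ is zero for $0<i<d$ and all $a$. Let $S'$ be the image of $S_{d-1}$ in $L_n$.

Now let $z\in\rmH_d(S,a)$ have weight $w$, and let $j\ge0$ be the least integer such that $|w|<p^{n+c+j}$. If $j=0$, then $z$ dies by \eqref{eq-low}. Otherwise
\begin{equation}\label{eq-high}
|w|\ge p^{n+c+j-1}\ge dp^{n+j+e}\;.
\end{equation}
If $j>a$, then $w$ is not a weight of $\rmH_d(S',a)$ by lemma \ref{lm-weights}, so $z$ dies again.

Assume finally that $0<j\le a$. The image of $z$ under the edge map $\rmH_d(S,a)\to\rmH_d(S,a-j)$ of \eqref{eq-LHS} has weight $w/p^j$. By \eqref{eq-low}, the image $z_0\in\rmH_d(S_0,a+c_0)$ of $z$ therefore maps to zero in $\rmH_d(S_0,a+c_0-j)$. We apply lemma \ref{lm-ss} to $z_0$ and to the spectral sequences of
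\[(S_t,\;j+tc_1,\;a+c_0+tc_1)\;,\qquad 0\le t\le d-1\;.\]
It shows that the image of $z$ in $\rmH_d(S_{d-1},a+c_0+e)$ comes from a class of weight $w$ in $\rmH_d(S_{d-1},j+e)$. By \eqref{eq-high} and lemma \ref{lm-weights}, this class dies in $\rmH_d(S',j+e)$. Hence $z$ dies in $\rmH_d(S',a+c)$.
\end{proof}

\subsection{Twisted coefficients}
We first treat the Frobenius kernels whose height exceeds the twist by a fixed amount.

\begin{lm}\label{lm-twisted}
Let $\phi:V'\to V$ be $d$-null and let $0\le a<\infty$. There is a constant $c$ such that every piece $S$ of $L_{n+c}$ has a successor $S'$ in $L_n$ for which
\[\rmH_i(S,b+a;(V'\otimes S)^{[b]})\to\rmH_i(S',b+a+c;(V\otimes S')^{[b]})\]
is zero for $0<i\le d$ and all $b\ge c$.
\end{lm}
\begin{proof}
Let $c_1$ be the constant of proposition \ref{pr-uniform} for $d$, and let $e=dc_1$. By lemma \ref{lm-limit}, proposition \ref{pr-Lannes}(2) and the isomorphism \eqref{eq-twist}, there is an integer $a'\ge e+a$, independent of $X$ and $Y$, such that
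\[\rmH_i(L,e+a;(V'\otimes L)^{[e]})\to\rmH_i(L,a';(V\otimes L)^{[e]})\]
is zero for $0<i\le d$. Choose $c_2$ with $p^{c_2}\ge(d+1)p^{a'}$. For all $m$, the map
\[\rmH_i(L_{m+c_2},e+a;(V'\otimes L_{m+c_2})^{[e]})\to\rmH_i(L_m,a';(V\otimes L_m)^{[e]})\]
is then zero for $0<i\le d$. Indeed, in the weights $|w|<p^{m+c_2}$ the classes lift to $L$ by \eqref{eq-trunc}, and the other weights do not occur in the target by lemma \ref{lm-weights}.

We take $c=c_2+e$; note that $c\ge a'$. Let $S$ be a piece of $L_{n+c}$. By finite-dimensionality it has a successor $S_0$ in $L_{n+e}$ such that
\begin{equation}\label{eq-base}
\rmH_i(S,e+a;(V'\otimes S)^{[e]})\to\rmH_i(S_0,a';(V\otimes S_0)^{[e]})
\end{equation}
is zero for $0<i\le d$. For $0\le t<d$, let $S_{t+1}\subset L_{n+e-(t+1)c_1}$ be the successor of $S_t$ given by proposition \ref{pr-uniform}, and let $S'=S_d$.

Let $b\ge e$ and $z\in\rmH_i(S,b+a;(V'\otimes S)^{[b]})$. Consider the spectral sequences of
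\[(S_t,\;b-e+tc_1,\;b-e+a'+tc_1)\;,\qquad0\le t\le d\;,\]
with coefficients in $(V\otimes S_t)^{[b]}$. Since $b-e+tc_1\le b$, the normal subgroups act trivially on the coefficients. So the morphisms between these spectral sequences are zero on the rows $1,\dots,d$. The image of $z$ in the first abutment maps to zero in the bottom row, by \eqref{eq-base} and the naturality of the edge map. By lemma \ref{lm-ss}, $z$ dies in $\rmH_i(S',b+a';(V\otimes S')^{[b]})$.
\end{proof}

\begin{pr}\label{pr-twisted}
Let $\phi:V'\to V$ be a composite of $d$ morphisms that are $d$-null. There is a constant $c$ such that every piece $S$ of $L_{n+c}$ has a successor $S'$ in $L_n$ for which
\[\rmH_i(S,\infty;(V'\otimes S)^{[b]})\to\rmH_i(S',\infty;(V\otimes S')^{[b]})\]
is zero for $0<i\le d$ and all $b\ge c$.
\end{pr}
\begin{proof}
Choose $a$ such that $\rmH_0(G_{(a)};V')=V'_G$, and let $N(S)=\rmH_0(S,a;V'\otimes S)$. The bottom row of the spectral sequence of $(S,b+a,\infty)$, with coefficients in $(V'\otimes S)^{[b]}$, is $\rmH_*(S,\infty;N(S))$. It does not depend on $b$.

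Let $S_1\subset L_m$ be a successor of $S$ given by proposition \ref{pr-uniform}. Passing to the quotient in proposition \ref{pr-Lannes}(3), we get $\rmH_0(L_m,a;V'\otimes L_m)=V'_G\otimes L_m$. So there is a piece $S_2\supset S_1$ of $L_m$ such that $N(S_1)\to N(S_2)$ factors through the trivial quotient $V'_G\otimes S_1$ of $N(S_1)$. The map $\rmH_i(S,\infty;N(S))\to\rmH_i(S_2,\infty;N(S_2))$ thus factors through
\[\rmH_i(S,\infty)\otimes V'_G\otimes S\to\rmH_i(S_1,\infty)\otimes V'_G\otimes S_1\;,\]
which is zero for $0<i\le d$. Hence the classes coming from $S$ have zero image in the bottom row of the spectral sequence of $(S_2,b+a,\infty)$.

We now apply lemma \ref{lm-twisted} to the $d$ factors of $\phi$ in turn, starting from $S_2$ and $a$. Each application replaces the piece by a successor, and increases $a$ by a constant. For $b$ greater than these constants, we obtain $d$ morphisms of spectral sequences which are zero on the rows $1,\dots,d$. Lemma \ref{lm-ss} gives the result, with $c$ the sum of all the constants used.
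\end{proof}

\section{From algebraic groups to finite groups}\label{sec-finite}

Let $S$ be a piece, let $U=U_S$, and let $M$ be either $\Fp$ or $V\otimes S$. The algebra $\OO(U)$ is the graded dual of $D(S)$. So the rational cohomology $\rmH^i(U;M^{*[b]})$ is the graded dual of $\rmH_i(S,\infty;M^{[b]})$. Likewise, the cohomology $\rmH^i(U_{(s)};M^{*[b]})$ of the $s$-th Frobenius kernel is dual to $\rmH_i(S,s;M^{[b]})$.

\begin{lm}\label{lm-finite}
Fix $d$. If $s$ is large enough and $q=p^s$, the restriction map
\[\rmH^i(U;M^{*[ms]})\otimes\Fq\to\rmH^i(U(\Fq);M^*\otimes\Fq)\]
is surjective for $i\le d$ and all $m\ge1$.
\end{lm}
\begin{proof}
Replace each weight by the sum of its coordinates, multiplied by a fixed power of $p$. We may then assume that the weights of $S$ are positive integers, and that those of $M$ are nonnegative integers. We give a dual space the same weights.

Let $C(b)=M^{*[b]}\otimes\OO(U)^{\otimes*}\otimes\Fq$ be the Hochschild complex, and let $\overline C(b)$ be the cochain complex of the finite group $U(\Fq)$ with the same coefficients. The latter is the quotient of the former by the relations $t^q=t$, where $t$ runs over homogeneous coordinates of $U$. So $\overline C(b)$ is graded by $\mathbb Z/(q-1)$, and it has a finite increasing filtration by the weight. The associated graded complex is defined by the relations $t^q=0$, so it is the Hochschild complex of $U_{(s)}$. Pullback along $F$ gives maps $C(b)\to C(b+1)$ and isomorphisms $\overline C(b)\to\overline C(b+1)$, which multiply the weights by $p$. Moreover $\overline C(ms)=\overline C(0)$.

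By lemma \ref{lm-weights} there is an integer $K\ge1$, independent of $s$, with the following property. For $i\le d$ and $0\le b<s$, every weight $\nu$ of $\rmH^i(U_{(s)};M^{*[b]})$ is a sum of at most $K$ numbers $p^j$ with $0\le j<s$. Assume that $s>K(K+1)$, and let $\overline\nu\in[0,q-2]$ be the residue of $\nu$ modulo $q-1$. We claim that:
\begin{enumerate}
\item[(a)] $\overline\nu$ has at most $K$ nonzero digits in base $p$;
\item[(b)] if $p^K$ divides $\overline\nu$, then $\nu=\overline\nu$.
\end{enumerate}
To see this, repeatedly replace $p$ terms equal to $p^j$ by one term $p^{j+1}$, writing $1$ in place of $p^s$. Each carry decreases the number of terms, so there are fewer than $K$ carries. The process ends with the base $p$ expansion of $\overline\nu$, which proves (a). If $\nu\ne\overline\nu$, some carry has produced a term $1$ from $p^s$. The remaining carries move this term by fewer than $K$ places. So one of the $K$ lowest digits of $\overline\nu$ is nonzero, which proves (b).

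Let $\lambda\in[0,q-2]$ be such that $\rmH^i(\overline C(0))$ has a nonzero component of class $\lambda$. By (a), the $s$ digits of $\lambda$, read cyclically, contain $K$ consecutive zeros. So there is $b\in[0,s-1]$ such that $p^K$ divides the residue $\lambda'$ of $p^b\lambda$. Consider the component of class $\lambda'$ of $\overline C(b)$. Since $\lambda'<q$, the lowest step of its filtration is the part of weight $\lambda'$ of $C(b)$. By (b), the other graded pieces have no cohomology in degree $i$. Hence the $i$-th cohomology of this component comes from $C(b)$. Pulling back along $F^{ms-b}$, we see that the component of class $\lambda$ of $\rmH^i(\overline C(0))$ comes from $C(ms)$.
\end{proof}

We can now treat the congruence groups of the algebras $\Lambda_n=L_n\otimes k$.

\begin{pr}\label{pr-free}
\begin{enumerate}
\item For all $d$ there is a constant $c$ such that the map $\rmH_i(G(\Lambda_{n+c});\Fp)\to\rmH_i(G(\Lambda_n);\Fp)$ is zero for $0<i\le d$.
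\item If $V'\to V$ is a composite of $d$ morphisms that are $d$-null, there is a constant $c$ such that $\rmH_i(G(\Lambda_{n+c});V'\otimes\Lambda_{n+c})\to\rmH_i(G(\Lambda_n);V\otimes\Lambda_n)$ is zero for $0<i\le d$.
\item We have $\rmH_0(G(\Lambda_n);V\otimes\Lambda_n)=V_G\otimes\Lambda_n$.
\end{enumerate}
\end{pr}
\begin{proof}
We prove (2), with $c$ as in proposition \ref{pr-twisted}. A class of the source comes from $\rmH_i(U_S(\Fq);V'\otimes S\otimes\Fq)$, for a piece $S$ and a finite field $\Fq\subset k$. Let $S'$ be the successor given by proposition \ref{pr-twisted}. Since $k$ is infinite, we may enlarge $\Fq$ so that lemma \ref{lm-finite} applies to $S'$. Every class of $\rmH^i(U_{S'}(\Fq);(V\otimes S')^*\otimes\Fq)$ then comes from $\rmH^i(U_{S'};(V\otimes S')^{*[ms]})$, where we choose $ms\ge c$. So it pulls back to zero on $U_S(\Fq)$, and (2) follows by duality. Assertion (1) follows from proposition \ref{pr-uniform} in the same way.

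Since $U_S(k)$ is Zariski dense in $U_S$, the coinvariants of $V\otimes S\otimes k$ under $U_S(k)$ are $\rmH_0(S,\infty;V\otimes S)\otimes k$. Assertion (3) follows from proposition \ref{pr-Lannes}(3) by taking the colimit over $S$.
\end{proof}

\section{The rigidity theorem}\label{sec-rigidity}

From now on, $J$ is an ideal of a perfect $k$-algebra $A$, and we let
\[I=\sqrt J\;,\qquad A_n=A/J_n\;,\qquad I_n=I/J_n\;.\]

\subsection{Simplicial resolutions}

\begin{pr}\label{pr-general}
\begin{enumerate}
\item For all $d$ there is a constant $c$, independent of $A$ and $J$, such that $\rmH_i(G(I_{n+c});\Fp)\to\rmH_i(G(I_n);\Fp)$ is zero for $0<i\le d$.
\item If $V'\to V$ is a composite of $d^2$ morphisms that are $d$-null, there is a constant $c$ such that $\rmH_i(G(I_{n+c});V'\otimes I_{n+c})\to\rmH_i(G(I_n);V\otimes I_n)$ is zero for $0<i\le d$.
\item We have $\rmH_0(G(I_n);V\otimes I_n)=V_G\otimes I_n$.
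\end{enumerate}
\end{pr}
\begin{proof}
Consider the functor which sends a perfect $k$-algebra $A$ with an ideal $J$ to the pair of sets $(J,A)$. Its left adjoint sends $(X,Y)$ to the ring $k[X^{1/p^\infty},Y^{1/p^\infty}]$ with the ideal $(X)$. Let $(P_\bullet,K_\bullet)\to(A,J)$ be the associated comonad resolution. Both $P_\bullet\to A$ and $K_\bullet\to J$ are homotopy equivalences of simplicial sets \cite[8.6]{We}.

The Frobenius is an automorphism of $P_\bullet$ and of $A$. So $F^n(K_\bullet)\to F^n(J)$ is a resolution for all $n\in\mathbb Z$. Taking the union over $n$, we see that $\sqrt{K_\bullet}\to I$ is a resolution. Hence
\[\Lambda_{\bullet,n}:=\sqrt{K_\bullet}\,/F^n(K_\bullet)\to I_n\]
is a resolution for all $n\ge0$. In each simplicial degree, the tower $(\Lambda_{s,n})_n$ is of the kind considered in proposition \ref{pr-free}.

The underlying simplicial set of $G(\Lambda_{\bullet,n})$ is $\g\otimes\Lambda_{\bullet,n}$, so $G(\Lambda_{\bullet,n})\to G(I_n)$ is a weak equivalence. By the Whitehead and Eilenberg--Zilber theorems, for each $t$ the simplicial vector space $\Fp[G(\Lambda_{\bullet,n})^t]\otimes V\otimes\Lambda_{\bullet,n}$ is a resolution of $\Fp[G(I_n)^t]\otimes V\otimes I_n$. The bar construction thus gives a spectral sequence
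\[E^1_{s,t}=\rmH_t(G(\Lambda_{s,n});V\otimes\Lambda_{s,n})\Rightarrow\rmH_{s+t}(G(I_n);V\otimes I_n)\;.\]
By proposition \ref{pr-free}(3), its bottom row is the resolution $V_G\otimes\Lambda_{\bullet,n}$ of $V_G\otimes I_n$. This proves (3), and shows that $E^2_{s,0}=0$ for $s>0$.

The constants of proposition \ref{pr-free} do not depend on $X$ and $Y$, so they do not depend on $s$. Thus a composite of $d$ morphisms that are $d$-null, together with a constant shift of $n$, induces zero on the rows $1,\dots,d$. Lemma \ref{lm-ss} gives (2). The proof of (1) is the same, the bottom row being the constant simplicial vector space $\Fp$.
\end{proof}

\subsection{Proofs of theorem \ref{thm-nil} and of theorem \ref{thm-rig}(1)}
Let $N$ be a semiperfect nil $k$-algebra. The limit $A$ of the ring $k\oplus N$ along $F$ is a perfect $k$-algebra which surjects onto $k\oplus N$. If $J$ is the kernel, then $I_0=N$. The endomorphism $F^c$ of $I_0$ is the isomorphism $F^c:I_0\to I_c$ followed by the projection $I_c\to I_0$. So theorem \ref{thm-nil} follows from proposition \ref{pr-general}(1).

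Now let $A$ and $J$ be arbitrary, and let $M$ be an $\Fp[G(A/I)]$-module. The extension \eqref{eq-ext} gives a tower of spectral sequences
\[E^2_{s,t}=\rmH_s\big(G(A/I);\rmH_t(G(I_n);\Fp)\otimes M\big)\Rightarrow\rmH_{s+t}(G(A_n);M)\;.\]
Their rows $t>0$ are pro-zero by proposition \ref{pr-general}(1). We obtain isomorphisms of pro-vector spaces
\begin{equation}\label{eq-rig}
\{\rmH_i(G(A_n);M)\}_n\simeq\rmH_i(G(A/I);M)\;.
\end{equation}
The case $M=\Fp$ is theorem \ref{thm-rig}(1). \qed

\section{Rational versus continuous cohomology}\label{sec-comp}

\subsection{Construction of the comparison map}
Let $\xi\in\OO(G^i)\otimes V^{*(r)}$ be a Hochschild cochain. Using the isomorphism $F^{-r}:A_{n+r}\to A_n$, we define a cochain
\[\widetilde\xi:G(A_{n+r})^i\to V^*\otimes A_n\;,\qquad \widetilde\xi(g_1,\dots,g_i)=(1\otimes F^{-r})\big(\xi(g_1,\dots,g_i)\big)\;.\]
The map $\xi\mapsto\widetilde\xi$ commutes with the differentials and is natural with respect to $V$. Replacing $(\xi,r)$ by $(\xi\circ F,r+1)$ only inflates $\widetilde\xi$ to $G(A_{n+r+1})$.

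Let $M=(M_n)$ be a tower of $A$-modules with $J_nM_n=0$. Since $\rmH^i_\gen(G;V^*)=\rmH^i(G;V^{*(r)})$ for some $r$, pairing cycles with the cocycles $\widetilde\xi$ gives a morphism of pro-$A$-modules
\[\Theta_M:\{\rmH_i(G(A_n);V\otimes M_n)\}_n\to\{\rmH_i^\gen(G;V)\otimes M_n\}_n\;.\]
It is natural with respect to $M$ and $V$. As it comes from a pairing of complexes, it is compatible, up to sign, with the connecting maps of short exact sequences of $G$-modules.

\subsection{Proof of theorem \ref{thm-rig}(2)}
We let
\[\HH_i(V)=\{\rmH_i(G(I_n);V\otimes I_n)\}_n\;,\qquad\HH'_i(V)=\{\rmH_i^\gen(G;V)\otimes I_n\}_n\;.\]
These are homological $\delta$-functors of $V$ with values in pro-vector spaces. Restricting $\Theta_{(I_n)}$ to the groups $G(I_n)$ gives a morphism $\theta_V:\HH_i(V)\to\HH'_i(V)$. We show that it is an isomorphism.

We first observe that $\theta_V$ is an isomorphism if and only if $\theta_{V^{(1)}}$ is. Indeed, the map $F:I_n\to I_n$ is surjective, and its kernels $F^{n-1}(J)/F^n(J)$ form a tower with zero transition maps. So $F$ induces an isomorphism $\HH'_i(V)\simeq\HH'_i(V^{(1)})$. For the same reason, the equivariant maps $1\otimes F:V\otimes I_n\to V^{(1)}\otimes I_n$ induce an isomorphism $\HH_i(V)\simeq\HH_i(V^{(1)})$. By the definition of $\widetilde\xi$, these isomorphisms carry $\theta_V$ to $\theta_{V^{(1)}}$.

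We now argue by induction on $i$, for all $V$ at once. The case $i=0$ is proposition \ref{pr-general}(3). Let $i>0$. After twisting $V$, lemma \ref{lm-null} provides an exact sequence
\[0\to V''\to V'\xrightarrow{\phi}V\to0\]
in which $\phi$ is a composite of $i^2$ morphisms that are $i$-null. Then $\HH'_i(\phi)=0$ by definition, and $\HH_i(\phi)=0$ by proposition \ref{pr-general}(2). Hence $\HH_i(V)$ is the kernel of $\HH_{i-1}(V'')\to\HH_{i-1}(V')$, and the same holds for $\HH'$. The induction hypothesis shows that $\theta_V$ is an isomorphism. \qed

\subsection{Proof of theorem \ref{thm-comp}}
We now assume that $A/I=k$. We begin with the homological form of the theorem.

\begin{pr}\label{pr-homology}
The morphism
\[\Theta_{(A_n)}:\{\rmH_i(G(A_n);V\otimes A_n)\}_n\to\{\rmH_i^\gen(G;V)\otimes A_n\}_n\]
is an isomorphism of pro-$A$-modules for all $i$.
\end{pr}
\begin{proof}
For the constant tower $k$, the map $\Theta_k$ is an isomorphism. This follows from \eqref{eq-rig} and theorem \ref{thm-CPS}, by taking the colimit over the finite subfields of $k$.

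For the tower $(I_n)$, we use the spectral sequences
\[E^2_{s,t}=\rmH_s\big(G(k);\rmH_t(G(I_n);V\otimes I_n)\big)\Rightarrow\rmH_{s+t}(G(A_n);V\otimes I_n)\;.\]
The isomorphism $\theta_V$ factors through the homology of the groups $G(A_n)$. So it is $G(k)$-equivariant for the trivial action on its target. Since $G(k)$ has no mod $p$ homology in positive degrees, the columns $s>0$ are pro-zero, and $\HH_t(V)$ maps isomorphically onto the abutment. Hence $\Theta_{(I_n)}$ is an isomorphism.

Finally, consider the long exact sequence of homology associated with $0\to I_n\to A_n\to k\to0$. The map induced by $I_n\subset A_n$ is a monomorphism of pro-modules, because its composite with $\Theta_{(A_n)}$ is one. So the connecting maps vanish, and the five lemma gives the result.
\end{proof}

\begin{thm}\label{thm-discrete}
Let $N$ be an $A$-module killed by some $J_m$. The maps $\xi\mapsto\widetilde\xi$ induce a graded isomorphism
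\[\rmH^*_\gen(G;V)\otimes N\simeq\colim_n\rmH^*(G(A_n);V\otimes N)\;.\]
\end{thm}
\begin{proof}
The chain complex of $G(A_n)$ with coefficients in $V^*\otimes A_n$ consists of free $A_n$-modules. Applying $\Hom_{A_n}(-,N)$ to it gives the cochain complex with coefficients in $V\otimes N$. The colimit of the universal coefficient spectral sequences is
\[E_2^{s,t}=\colim_n\Ext^s_{A_n}\big(\rmH_t(G(A_n);V^*\otimes A_n),N\big)\Rightarrow\colim_n\rmH^{s+t}(G(A_n);V\otimes N)\;.\]
The functors $(M_n)\mapsto\colim_n\Ext^s_{A_n}(M_n,N)$ have long exact sequences, vanish on pro-zero towers, and are unchanged by a shift of the indices. By proposition \ref{pr-homology}, we may therefore replace the homology modules by the free modules $\rmH_t^\gen(G;V^*)\otimes A_n$. So $E_2^{s,t}=0$ for $s>0$, and $E_2^{0,t}=\rmH^t_\gen(G;V)\otimes N$.
\end{proof}

Assume now that $A=\lim A_n$. Then $G(A)=\lim G(A_n)$ surjects onto each $G(A_n)$. A cochain $G(A)^i\to V\otimes A$ is uniformly continuous if, for all $m$, its reduction modulo $J_m$ factors through some $G(A_n)^i$. So the complex which defines $\rmH^*_c(G(A);V\otimes A)$ is
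\[\lim_m\;\colim_n\;C^*(G(A_n);V\otimes A_m)\;.\]
The transition maps in $m$ are surjective. By theorem \ref{thm-discrete}, the cohomology of the $m$-th complex is $\rmH^*_\gen(G;V)\otimes A_m$, and these groups also form a surjective tower. The term $\lim^1$ of the Milnor exact sequence therefore vanishes. Since $\rmH^i_\gen(G;V)$ is finite-dimensional, we obtain
\[\rmH^i_c(G(A);V\otimes A)\simeq\lim_m\rmH^i_\gen(G;V)\otimes A_m=\rmH^i_\gen(G;V)\otimes A\;.\]
This finishes the proof of theorem \ref{thm-comp}. \qed

\begin{rk}
Taking $V=\Hom(V_1,V_2)$ gives the comparison between generic and continuous extensions of any two representations. For $G=\GL_n$, this is the continuous counterpart of \cite[Thm 4]{DT}, for all $n$ and in all degrees.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AMM} B. Antieau, A. Mathew, M. Morrow, \emph{The $K$-theory of perfectoid rings}, arXiv:2203.06472.

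\bibitem{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem{CPSvdK} E. Cline, B. Parshall, L. Scott, W. van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem{CW} K. Coulembier, G. Williamson, \emph{Perfecting group schemes}, arXiv:2206.05867.

\bibitem{DT} A. Djament, A. Touz\'e, \emph{Homology of strict polynomial functors over $\Fp$-linear additive categories}, arXiv version of July 2024.

\bibitem{FGT} S. Fishel, I. Grojnowski, C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008).

\bibitem{GKRW} S. Galatius, A. Kupers, O. Randal-Williams, \emph{$E_\infty$-cells and general linear groups of infinite fields}, arXiv:2005.05620.

\bibitem{HLS} H.-W. Henn, J. Lannes, L. Schwartz, \emph{The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects}, Amer. J. Math. 115 (1993).

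\bibitem{Hi} H. Hiller, \emph{$\lambda$-rings and algebraic $K$-theory}, J. Pure Appl. Algebra 20 (1981).

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Kr} C. Kratzer, \emph{$\lambda$-structure en $K$-th\'eorie alg\'ebrique}, Comment. Math. Helv. 55 (1980).

\bibitem{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992).

\bibitem{LS} J. Lannes, L. Schwartz, \emph{Sur la structure des $A$-modules instables injectifs}, Topology 28 (1989).

\bibitem{Mi} J. Milnor, \emph{On the homology of Lie groups made discrete}, Comment. Math. Helv. 58 (1983).

\bibitem{Qu} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem{Sch} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

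\bibitem{We} C. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
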